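\documentclass[preprint,amsmath,amssymb,prd,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Classical black holes with bounded curvature and complete geodesics in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Metric-affine theories built from the Ricci tensor have second-order field equations. In the best studied example, Born-Infeld gravity, the center of a charged black hole is replaced by a wormhole, but the curvature diverges at its throat, generically in four dimensions and always in higher ones. For each $d\ge4$ we construct a theory of this class in which the divergence is absent. With a minimally coupled Maxwell field, its static solutions are analytic, geodesically complete and of bounded curvature for \emph{every} mass and \emph{every} nonzero charge. Above an explicit mass they are also globally hyperbolic. In four dimensions we obtain all electrovacuum solutions from those of General Relativity, and prove that the rotating black holes have bounded curvature scalars and complete causal geodesics for every spin. For the globally hyperbolic, slowly rotating ones, these properties of the interior survive small nonlinear perturbations without any symmetry. A variant involving the Weyl tensor extends the four-dimensional results to neutral black holes.
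\end{abstract}

\maketitle

\section{Introduction}

A classical modification of General Relativity (GR) that is meant to remove black hole singularities faces two competing demands. The new couplings must be strong enough to change the interior, and they should not raise the order of the field equations, because higher derivatives generally bring ghosts. In the metric formalism the second demand singles out the Lovelock Lagrangians \cite{Lovelock}, which leave little freedom in any given dimension $d$.

Much recent progress has come from imposing that demand only in spherical symmetry. Infinite towers of quasi-topological terms have regular vacuum black holes in $d\ge5$ \cite{BCH}, and non-polynomial Lagrangians do the same in $d=4$ \cite{BC}. Black bounces have been obtained along similar lines \cite{Mazza}, and it is known that electric charge preserves regularity in some of these models and spoils it in others \cite{matter}. Regular static solutions also arise from non-minimal higher-derivative couplings to the Maxwell field \cite{CM} and, numerically and without an inner horizon, from cubic curvature terms \cite{DPS}. All these results concern spherically symmetric configurations, away from which the equations are in general of higher order. Moreover, a static black hole with a regular center has a Cauchy horizon, and such horizons are generically unstable \cite{PI}.

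The metric-affine (or Palatini) approach offers a way to keep second-order equations without any symmetry assumption. Bazeia, Losano, Olmo, Rubiera-Garcia and Sanchez-Puente \cite{source} showed this in arbitrary dimension for Lagrangians built from the symmetric Ricci tensor, and solved Born-Infeld gravity coupled to a static Maxwell field. They found a wormhole in place of the central singularity and continued the geodesics through it. The Kretschmann scalar, however, diverges at the throat for all their solutions in $d>4$, and in $d=4$ unless the mass is tuned to the charge. The geodesics are thus continued across a surface on which the metric is not twice differentiable. Later work, reviewed in \cite{review}, examined the effect of these divergences on observers and waves, and found regular cores supported by suitable fluids \cite{fluids}. A correspondence between Ricci-based theories and GR with modified matter \cite{map} also led to an exact rotating solution sourced by a nonlinear electrodynamics \cite{rot}. We know of no theory in this class whose Maxwell black holes are complete and of bounded curvature for all masses.

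A third line of work removes singularities by a change of frame \cite{NK,DNSW}. The closest precedent for our four-dimensional geometries is due to Bambi, Modesto and Rachwa\l{} \cite{BMR}, who regularized the Schwarzschild and Kerr metrics with conformal factors that diverge at the singularity. Completeness of certain conformal deformations of the Kerr-Newman metric has also been proved in \cite{KNdef}. In those works the factor is prescribed. In particular, the equations of a conformally invariant theory do not determine it, and the singular metric remains a solution.

In this work we construct Ricci-based theories in which the field equations produce the regularization. The metric $h_{\mu\nu}$ associated with the connection solves the Einstein-Maxwell equations, while the physical metric $g_{\mu\nu}$ places a surface of \emph{finite} curvature of $h_{\mu\nu}$ at infinite distance. In every $d\ge4$ this gives static solutions that are analytic, geodesically complete and of bounded curvature, with no relation between mass and charge. When that surface lies between the horizons of $h_{\mu\nu}$, the Cauchy horizon disappears as well. In $d=4$ the mechanism requires no symmetry, which allows us to treat arbitrary rotation and nonlinear perturbations of the interior. To our knowledge, this is the first theory with second-order equations that forces the whole charged Kerr-Newman family to be regular in this sense.

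Several of our tools are borrowed. The use of Lagrange multipliers to limit curvature goes back to \cite{MB}, and the Einstein-frame representation to \cite{BF,map}. The treatment of infinity as a regular surface of an auxiliary metric is Penrose's \cite{Penrose}, and its use to reduce a stability problem to a finite-time one is Friedrich's \cite{Friedrich}. Interiors that bounce and then expand forever were found with phantom matter in \cite{BronnikovFabris}.

\section{Palatini theories with a curvature constraint} \label{sec:four}

Throughout, $n\equiv d-2$ and $l$ is a fixed length. The connection $\Gamma$ is torsion-free and independent of the metric, $R_{\mu\nu}$ is the symmetric part of its Ricci tensor, $R=g^{\mu\nu}R_{\mu\nu}$ and $Q=R_{\mu\nu}R^{\mu\nu}$. Matter couples minimally to $g_{\mu\nu}$ alone, so test bodies follow the geodesics of $g_{\mu\nu}$. The Maxwell action is $S_m=-\frac{1}{16\pi}\int d^dx\sqrt{-g}\,F_{\mu\nu}F^{\mu\nu}$.

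In four dimensions we take
\be \label{eq:S4}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,\Big\{s^2R+\chi\big[s^{2j}(1-s)-l^{2j}I\big]\Big\}+S_m ,
\en
where $s>0$ and $\chi$ are scalars without kinetic terms. The invariant $I$ is built algebraically from the metric and the curvature of $\Gamma$, and is homogeneous of degree $j$ in $g^{\mu\nu}$. Our main choice, which we call the \emph{Ricci model}, is
\be \label{eq:Ricci}
j=2,\qquad I=Q/4 .
\en
For neutral black holes we shall also use the \emph{Weyl model},
\be \label{eq:Weyl}
j=4,\qquad I=\frac{Q^2}{16}+\frac{(C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu})^2+(C_{\alpha\beta\mu\nu}{}^*C^{\alpha\beta\mu\nu})^2}{48^2},
\en
where $C_{\alpha\beta\mu\nu}$ is the part of $g_{\alpha\rho}{R^\rho}_{\beta\mu\nu}(\Gamma)$ with the algebraic symmetries of a Weyl tensor.

Varying $\chi$, $s$ and $g^{\mu\nu}$ gives
\begin{align}
l^{2j}I&=s^{2j}(1-s), \label{eq:chi}\\
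2s^2R+\chi s^{2j}\,[2j-(2j+1)s]&=0, \label{eq:s}\\
s^2\Big(R_{\mu\nu}-\frac12Rg_{\mu\nu}\Big)-\chi l^{2j}\frac{\partial I}{\partial g^{\mu\nu}}&=\kappa^2T_{\mu\nu}, \label{eq:g}
\end{align}
where the first equation has been used in the third.

The Ricci model is an $f(R,Q)$ theory in parametric form. Near $Q=0$, $s=1$, the constraint (\ref{eq:chi}) defines an analytic function $s(Q)$, and
\be
f(R,Q)=s(Q)^2R=R-\tfrac12l^4RQ+\dots
\en
This function has a branch point at $s=4/5$, and we keep the scalars because they describe both sheets at once. The connection equation is $\nabla_\rho[\sqrt{-g}\,(s^2g^{\mu\nu}-\frac12\chi l^4R^{\mu\nu})]=0$, while (\ref{eq:chi})--(\ref{eq:g}) relate ${R^\mu}_\nu$, $s$ and $\chi$ algebraically to ${T^\mu}_\nu$. The reduction to second-order equations given in Sec.~II of \cite{source} therefore applies, whatever the matter source. The Weyl model is not Ricci-based, and we claim such a reduction for it only with traceless sources.

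To solve the equations, take the trace of (\ref{eq:g}). Homogeneity of $I$ and (\ref{eq:chi}) give $-s^2R-j\chi s^{2j}(1-s)=\kappa^2T$. Eliminating $R$ with (\ref{eq:s}), we find
\be \label{eq:trace}
\chi\,s^{2j+1}=-2\kappa^2T .
\en
For the Maxwell field $T=0$, so that $\chi=0$ and $R=0$ everywhere. This holds at the branch point too, and there is no other possibility. In both models the connection equation becomes $\nabla_\rho(\sqrt{-g}\,s^2g^{\mu\nu})=0$, whose solution is the Levi-Civita connection of $h_{\mu\nu}=s^2g_{\mu\nu}$. Maxwell's equations are conformally invariant and $T_{\mu\nu}(g)=s^2T_{\mu\nu}(h)$, so (\ref{eq:g}) is the Einstein equation for $(h,F)$. Finally $I(g)=s^{2j}I(h)$, which turns (\ref{eq:chi}) into a linear equation for $s$. The outcome is
\be \label{eq:map4}
g_{\mu\nu}=\frac{h_{\mu\nu}}{s^2},\qquad s=1-l^{2j}I(h).
\en
Each step can be reversed. Hence \emph{the electrovacuum solutions of (\ref{eq:S4}) are exactly the metrics (\ref{eq:map4}), where $(h,F)$ is any Einstein-Maxwell solution restricted to the region $s>0$.} In particular the conformal factor is not a gauge choice, and the initial value problem is locally that of Einstein-Maxwell theory.

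\section{Born-Infeld gravity with an auxiliary scalar in $d>4$} \label{sec:BI}

In higher dimensions the Maxwell action is not conformally invariant. For an electric field it is still invariant under a rescaling that treats the directions along and across the field differently. To exploit this, we let the parameters of the Born-Infeld action of \cite{BF,source} depend on a non-dynamical scalar $s>0$,
\be \label{eq:Sd}
S=\frac{1}{\kappa^2}\int\frac{d^dx}{\epsilon(s)}\Big[\sqrt{-|\omega(s)g_{\mu\nu}+\epsilon(s)R_{\mu\nu}|}-\lambda(s)\sqrt{-g}\Big]+S_m .
\en
With the abbreviations $\sigma=s^{n-2}$ and $N=1+(n-1)\sigma$, we choose
\be \label{eq:coeff}
\omega=\frac{ns^n}{N},\qquad \lambda=\frac{ns^{2n}(1+\sigma)}{2N},\qquad \epsilon=\frac{l^2}{N}\,(1+s+\dots+s^{n-3}).
\en
These functions are positive and regular for $s>0$, and $(1-s)\epsilon=l^2(1-\sigma)/N$.

The theory has the right low-curvature limit. At $R_{\mu\nu}=0$ the Lagrangian is proportional to $(\omega^{d/2}-\lambda)/\epsilon$, where $\omega(1)=\lambda(1)=1$ and
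\be
\omega^{d/2}-\lambda=-\frac{(3n-2)(n-2)^2}{8n}(1-s)^2+O\big((1-s)^3\big).
\en
Thus $s=1$ is a nondegenerate stationary point, and $s$ is an analytic function of the curvature nearby. Eliminating it leaves the Einstein-Hilbert Lagrangian with no cosmological constant, plus terms at least quadratic in $R_{\mu\nu}$.

As in \cite{BF}, it is convenient to use the equivalent action
\be \label{eq:SE}
S=\frac{1}{2\kappa^2}\int d^dx\sqrt{-h}\,\big[h^{\mu\nu}R_{\mu\nu}(\Gamma)+U\big],
\en
\be \label{eq:U}
U=\frac1\epsilon\Big[\omega\,h^{\mu\nu}g_{\mu\nu}-n-2\lambda\sqrt{g/h}\Big]-\frac{\kappa^2}{8\pi}\sqrt{g/h}\;g^{\mu\alpha}g^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}.
\en
The equation for $h_{\mu\nu}$ is $h_{\mu\nu}=\omega g_{\mu\nu}+\epsilon R_{\mu\nu}$, and substituting it returns (\ref{eq:Sd}). The equation for $\Gamma$ makes it the Levi-Civita connection of $h_{\mu\nu}$. Apart from Maxwell's equations, we are left with
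\begin{align}
\epsilon\,{R^\mu}_\nu(h)&=\delta^\mu_\nu-\omega\,h^{\mu\alpha}g_{\alpha\nu}, \label{eq:E1}\\
\sqrt{h/g}\;\omega\,h^{\mu\alpha}g_{\alpha\nu}&=\lambda\,\delta^\mu_\nu-\kappa^2\epsilon\,{T^\mu}_\nu, \label{eq:E2}\\
\partial U/\partial s&=0. \label{eq:E3}
\end{align}
The first equation is of second order. The other two are algebraic, and (\ref{eq:E2}) is just $\partial U/\partial g_{\mu\nu}=0$.

Now let $(h,F)$ be an Einstein-Maxwell solution whose field is purely electric, meaning that $F=\mathcal E\,e^0\wedge e^1$ in some orthonormal frame at each point. Split $h=h_\parallel+h_\perp$ into its parts along this two-plane and orthogonal to it. With $\rho=\mathcal E^2/8\pi$, the Einstein equations read
\be \label{eq:EM}
{R^\mu}_\nu(h)=\frac{2\kappa^2\rho}{n}\,\diag\big(-(n-1)\hat I_2,\ \hat I_n\big),
\en
where $\hat I_k$ is the $k\times k$ identity. We claim that, \emph{wherever $s>0$, a solution of (\ref{eq:Sd}) is given by the same $F$ together with}
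\be \label{eq:mapd}
g=\frac{h_\parallel}{s^n}+\frac{h_\perp}{s^2},\qquad s=1-\frac{2\kappa^2l^2}{n}\rho .
\en

Indeed $\sqrt{g/h}=s^{-2n}$, while raising the two indices of $F$ with $g$ instead of $h$ produces a factor $s^{2n}$. The density $\sqrt{-g}F^{\mu\nu}$ is unchanged, so Maxwell's equations hold, and ${T^\mu}_\nu=s^{2n}\rho\,\diag(-\hat I_2,\hat I_n)$. From (\ref{eq:coeff}) and (\ref{eq:mapd}) we also have
\be \label{eq:two}
\omega\,h^{\mu\alpha}g_{\alpha\nu}=\frac nN\,\diag(\hat I_2,\ \sigma\hat I_n),\qquad \frac{2\kappa^2\epsilon\rho}{n}=\frac{1-\sigma}{N}.
\en
Since $N-n=-(n-1)(1-\sigma)$ and $N-n\sigma=1-\sigma$, Eq.~(\ref{eq:E1}) coincides with (\ref{eq:EM}). The two eigenvalues of the right-hand side of (\ref{eq:E2}) are $ns^{2n}[(1+\sigma)\pm(1-\sigma)]/2N$, and they agree with those of the left-hand side.

To check (\ref{eq:E3}), keep $h$ and $F$ fixed and let $s$ vary freely in the first formula of (\ref{eq:mapd}). Along this curve the Maxwell term of (\ref{eq:U}) is constant, and the square bracket equals
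\be
\frac nN(2+n\sigma)-n-\frac nN(1+\sigma)=0 .
\en
The total derivative of $U$ along the curve therefore vanishes. At the solution $\partial U/\partial g_{\mu\nu}=0$, and so $\partial U/\partial s=0$, which proves the claim.

In Appendix~\ref{app:hess} we show that the algebraic system (\ref{eq:E2}), (\ref{eq:E3}) is nondegenerate on these solutions for all $0<s\le1$. Around them $g_{\mu\nu}$ and $s$ are analytic functions of $h_{\mu\nu}$ and $F_{\mu\nu}$, whether or not $F$ is purely electric. No other branch meets this one, and the scalar adds no degree of freedom.

\section{Black hole solutions} \label{sec:sol}

\subsection{Static solutions in $d\ge4$}

We apply (\ref{eq:map4}) for the Ricci model, and (\ref{eq:mapd}) in $d>4$, to the Reissner-Nordstr\"om solution with electric field $q/x^n$. In both cases the result is
\be \label{eq:static}
g=\frac{1}{s^n}\Big(-A\,dt^2+\frac{dx^2}{A}\Big)+\frac{x^2}{s^2}\,d\Omega_n^2 ,
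\en
\be \label{eq:As}
A=1-\frac{2m}{x^{n-1}}+\frac{e^2}{x^{2n-2}},\qquad s=1-\Big(\frac{x_c}{x}\Big)^{\nu}.
\en
Here $m$ is an arbitrary mass parameter, $q\neq0$, and
\be
e^2=\frac{\kappa^2q^2}{4\pi n(n-1)},\qquad x_c^{2n}=(n-1)\,l^2e^2,\qquad
\nu=\begin{cases}8,&d=4,\\ 2n,&d>4.\end{cases}
\en
The neutral static solution of the Weyl model also has this form, with $n=2$, $e=0$, $\nu=12$ and $x_c^3=|m|l^2\neq0$, so everything below applies to it.

By the space-time we mean a connected component of the region $x>x_c$ in the maximal analytic extension of $h$. The metric $g$ is analytic there, horizons included, and it is asymptotically flat as $x\to\infty$. Let us define
\be \label{eq:y}
dy=\frac{dx}{s^n},\qquad B=\frac{A}{s^n},\qquad r=\frac xs ,
\en
so that $g=-B\,dt^2+dy^2/B+r^2d\Omega_n^2$. Because $s$ has a simple zero at $x_c$, the coordinate $y$ covers the whole real line.

The area radius $r$ tends to infinity at both ends and has a single minimum, where $s=xs_x$:
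\be
x_{\rm th}=(\nu+1)^{1/\nu}x_c,\qquad r_{\rm th}=\frac{\nu+1}{\nu}\,x_{\rm th}.
\en
As in \cite{source}, the electric flux threads a throat, and the maximal field $|q|/r_{\rm th}^n$ is independent of mass and charge. The two sides, however, are no longer mirror images of each other.

\subsection{Curvature scalars} \label{sec:curv}

Let a prime denote $d/dy$. In the orthonormal frame adapted to $(t,y)$ and the sphere, the curvature operator is diagonal, with eigenvalues
\be \label{eq:sect}
-\frac{B''}{2},\qquad -\frac{B'r'}{2r},\qquad -\frac{B'r'}{2r}-\frac{Br''}{r},\qquad \frac{1-Br'^2}{r^2}.
\en
Set $b=s/x-s_x$. From (\ref{eq:y}) we have $B'=A_x-nAs_x/s$ and $r'/r=s^{n-1}b$, and hence
\begin{align}
B''&=s^{n-2}\big[s^2A_{xx}-ns(As_x)_x+nAs_x^2\big], \label{eq:c1}\\
B'r'/r&=s^{n-2}(sA_x-nAs_x)\,b, \label{eq:c2}\\
r''/r&=s^{2n-2}\big[(n-1)s_xb+sb_x+b^2\big], \label{eq:c3}\\
(1-Br'^2)/r^2&=s^2/x^2-s^{n-2}Ab^2 . \label{eq:c4}
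\end{align}
Since $n\ge2$, no negative power of $s$ appears in these expressions or in $Br''/r$. All of them are polynomials in $1/x$, and on $x>x_c$ they are bounded in absolute value by
\be \label{eq:bound}
\frac{c}{x_c^2}\Big(1+\frac{|m|}{x_c^{n-1}}+\frac{e^2}{x_c^{2n-2}}\Big),
\en
with $c$ depending only on $n$ and $\nu$. A polynomial invariant of the Riemann tensor is a polynomial in the quantities (\ref{eq:sect}). Therefore \emph{every such invariant is bounded on the whole space-time, for any value of the mass.} For the neutral solution of the Weyl model with $m\ge l$, the bound (\ref{eq:bound}) is at most $2c/l^2$, independently of $m$.

It is instructive to compare with \cite{source}, where $g_{tt}=-A/\Omega_+$ and the mass enters through $m/(x^{n-1}\Omega_+)$. There the denominator vanishes at a finite value of $y=\int dx/\Omega_+$, and the resulting pole can be cancelled for one mass only. Here $\Omega_+=s^n$ has a zero of order at least two. That sends the pole to $y=-\infty$ and keeps $B''$ bounded on the way.

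\subsection{Horizons and causal structure} \label{sec:causal}

The horizons are the zeros of $A$ with $x>x_c$. Since $dy/B=dx/A$, the conformal diagram is that of $h$ cut along $x=x_c$. The cut is spacelike when $A(x_c)<0$, that is, when
\be \label{eq:GH}
2m>x_c^{n-1}+\frac{e^2}{x_c^{n-1}} .
\en
In this case $A$, which is quadratic in $x^{1-n}$, has exactly one zero above $x_c$. The two-dimensional part of the metric is conformal to the region of the Kruskal plane lying between two spacelike hyperbolas, which is globally hyperbolic. A warped product of a globally hyperbolic base with a compact fiber is globally hyperbolic \cite{BEE}. Thus \emph{the black holes satisfying (\ref{eq:GH}) are globally hyperbolic and have no Cauchy horizon.}

Their interior ends in an expanding cosmology. In $d=4$ all the eigenvalues (\ref{eq:sect}) tend to $-\nu^2A(x_c)/x_c^2>0$, as in de Sitter space. In $d>4$ they all tend to zero.

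\subsection{Rotating solutions in $d=4$} \label{sec:rot}

Let $h$ be the Kerr-Newman metric with Boyer-Lindquist radius $x$,
\be
h=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\Sigma}\big[(x^2+a^2)d\varphi-a\,dt\big]^2+\frac\Sigma\Delta dx^2+\Sigma\,d\theta^2 ,
\en
where $\Sigma=x^2+a^2\cos^2\theta$ and $\Delta=x^2-2mx+a^2+e^2$. It has $Q=4e^4/\Sigma^4$, and the Weyl term of (\ref{eq:Weyl}) is $|\Psi_2|^4$, with $|\Psi_2|^2=(m^2\Sigma-2me^2x+e^4)/\Sigma^4$. The physical metric is $g=h/s^2$, with
\begin{align}
s&=1-\frac{l^4e^4}{\Sigma^4} &&\text{(Ricci model)}, \label{eq:sR}\\
s&=1-l^8\,\frac{(m^2\Sigma-2me^2x+e^4)^2+e^8}{\Sigma^8} &&\text{(Weyl model)}. \label{eq:sW}
\end{align}
We assume $e\ne0$ in the first case and $(m,e)\neq(0,0)$ in the second, and impose no other condition on $m$, $a$ and $e$. The space-time is a component of the region $s>0$ in Carter's maximal extension \cite{Carter}. On that region,
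\be \label{eq:H}
s\le1,\qquad \Sigma\ge\Sigma_0>0,\qquad \partial_xs\ \text{ and }\ \Sigma\,\partial_\theta s\ \text{ are bounded}.
\en
One may take $\Sigma_0=l|e|$ if $e\ne0$, and $\Sigma_0=(|m|l^2)^{2/3}$ if $e=0$. A whole neighborhood of the ring singularity is therefore excluded.

The curvatures of the two metrics are related by
\be \label{eq:conf}
{R^{\alpha\beta}}_{\mu\nu}(g)=s^2{R^{\alpha\beta}}_{\mu\nu}(h)+4s\,\delta^{[\alpha}_{[\mu}\nabla^{\beta]}\nabla_{\nu]}s-2(\nabla s)^2\,\delta^{[\alpha}_{\mu}\delta^{\beta]}_{\nu},
\en
where all operations on the right refer to $h$. Again there are no negative powers of $s$. Any polynomial invariant of the Riemann tensor of $g$ is thus a function of $(x,\theta)$ that is continuous wherever $\Sigma\ne0$, including $s=0$, and that decays as $|x|\to\infty$. By (\ref{eq:H}), \emph{all these invariants are bounded, for every value of the spin.}

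For (\ref{eq:sR}), and for (\ref{eq:sW}) with $e=0$, the boundary is the surface $\Sigma=x_c^2$. If (\ref{eq:GH}) holds and $a$ is small enough, continuity shows that its branch with $x>0$ is spacelike and lies between the roots $x_\pm$ of $\Delta$. Causal curves cross it in one direction only. The component containing the exterior is then a causally convex subset of the globally hyperbolic region $x>x_-$, and so it is globally hyperbolic.

\section{Geodesics} \label{sec:geo}

Bounded curvature does not imply completeness, which must be proved separately. We write $g(\dot\gamma,\dot\gamma)=-\eta$, where $\eta=1,0,-1$ for timelike, null and spacelike geodesics, and a dot is the derivative with respect to the affine parameter $\tau$. A geodesic that converges to a point of the manifold at finite $\tau$ can be extended \cite{ONeill}, so our task is to produce such an endpoint. The letter $C$ denotes constants that may depend on the solution and on the geodesic.

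\subsection{Static solutions}

With conserved energy $E=B\dot t$ and angular momentum $L$, the radial motion obeys
\be \label{eq:rad}
\dot y^2=E^2-V_{\rm eff},\qquad \ddot y=-\tfrac12V_{\rm eff}',\qquad V_{\rm eff}=B\Big(\eta+\frac{L^2}{r^2}\Big).
\en
Since $B''$ is bounded, $|B|\le C(1+y^2)$. Together with $r\ge r_{\rm th}$, this gives $|\dot y|\le C(1+|y|)$. Hence $y$ grows at most exponentially, and the solution of (\ref{eq:rad}) exists for all $\tau$. The angular velocity $L/r^2$ is bounded, and $\dot t=E/B$ is bounded on finite intervals away from the horizons. The horizons themselves are no obstruction, as shown in Appendix~\ref{app:hor}. We conclude that \emph{the space-times (\ref{eq:static}) are timelike, null and spacelike geodesically complete.}

Free observers also feel bounded tidal forces throughout their history. Write the velocity as $\cosh\psi\,e_0+\sinh\psi\,e_\varphi$, where $(e_0,e_1)$ is an orthonormal frame of the $(t,y)$ plane and $\sinh\psi=L/r$. In the frame formed by $e_0$, $e_1$ and the unit vectors of the sphere, the Riemann components are given by (\ref{eq:c1}), (\ref{eq:c4}) and
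\be
\frac{\nabla_a\nabla_br}{r}=\frac{B'r'}{2r}\,g_{ab}+\frac{r''}{r}\,e_a(y)\,e_b(y),\qquad a,b=0,1 .
\en
By (\ref{eq:rad}), $e_0(y)^2=E^2/\cosh^2\psi-B$ and $e_1(y)^2=E^2/\cosh^2\psi$. As both $r''/r$ and $Br''/r$ are bounded, so are all these components. A parallel frame carried by the observer differs from this one by a rotation and by the bounded boost $\psi$. The curvature is therefore bounded in that frame too.

\subsection{Four-dimensional solutions without symmetry} \label{sec:nosym}

Let $h$ be any smooth Lorentzian metric, $s$ any smooth function, and $g=h/s^2$ on $s>0$. Suppose that a causal geodesic of $g$ converges to a point $p$ with $s(p)=0$. In terms of $\phi=1/s$ and $w=\dot\gamma/s^2$, the geodesic equation and the chain rule give
\be \label{eq:lin}
\frac{Dw^\mu}{d\tau}=\eta\,\phi\,\nabla^\mu s,\qquad \dot\phi=-w^\mu\nabla_\mu s,
\en
where $D$ and $\nabla$ belong to $h$.

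Near $p$ we may choose coordinates in which causal vectors satisfy $|d\vec x|\le2|dx^0|$. The final part of the curve then has finite coordinate length. Since the Christoffel symbols of $h$ are bounded there, an $h$-parallel frame along the curve stays bounded, and so does its dual. In that frame (\ref{eq:lin}) is a linear system for $(w,\phi)$ with bounded coefficients. Its solutions cannot blow up at finite $\tau$, whereas $\phi\to\infty$ at $p$.

Hence \emph{every causal geodesic of $g$ with an endpoint on $s=0$ has infinite affine length.} No assumption has been made about the shape or the causal character of that set. Combined with (\ref{eq:map4}), this shows that no free particle or light ray reaches the threshold $I(h)=l^{-2j}$ of an Einstein-Maxwell solution, nor any singularity beyond it.

\subsection{Rotating solutions}

Null geodesics of $g$ are those of $h$, with affine parameters related by $d\tau=d\tau_h/s^2\ge d\tau_h$. Carter showed that the geodesics of the extended Kerr-Newman metric are complete unless they reach $\Sigma=0$ \cite{Carter}. A null geodesic that remains in $s>0$ is therefore complete, and one that arrives at $s=0$ is covered by Sec.~\ref{sec:nosym}.

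Timelike geodesics need more work, because the conformal factor spoils separability. We replace the conservation of Carter's constant by a bound on its growth (a momentum estimate of a similar kind is used in \cite{KNdef}). With $p_\mu=g_{\mu\nu}\dot\gamma^\nu$, $E=-p_t$ and $L=p_\varphi$, define
\be
P=(x^2+a^2)E-aL,\qquad K=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2,\qquad W=\Sigma\phi^2 .
\en
In the parameter $\zeta$ given by $d\zeta=s^2d\tau/\Sigma$, the motion is generated by the Hamiltonian $\frac12(\Delta p_x^2-P^2/\Delta+K+W)$ on its zero level. It follows that
\be \label{eq:KN1}
x_\zeta^2=P^2-\Delta(K+W),\qquad \theta_\zeta=p_\theta,\qquad K_\zeta=-p_\theta\,\partial_\theta W,
\en
\be \label{eq:KN2}
t_\zeta=a(L-aE\sin^2\theta)+(x^2+a^2)\frac P\Delta,\qquad \varphi_\zeta=\frac{L}{\sin^2\theta}-aE+a\frac P\Delta .
\en
The functions $x$, $\cos\theta$ and $K$ are smooth throughout the extension, so the estimates below also hold across the horizons and the axis.

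By (\ref{eq:H}) we have $\phi\ge1$, $|P|\le C\Sigma$, $|\Delta|\le C\Sigma$, and
\be
|\partial_\theta W|=|\phi^2\partial_\theta\Sigma-2\phi^3\Sigma\,\partial_\theta s|\le C\phi^3 .
\en
Put $Z=\sqrt{1+K}$ and note that $|p_\theta|\le Z$. Returning to the parameter $\tau$, Eqs.~(\ref{eq:KN1}) yield
\be
|\dot x|\le Cs^2(Z+\phi),\qquad |\dot\theta|\le Cs^2Z,\qquad |\dot Z|\le C\phi .
\en
The factors $s^2$ cancel in $\dot\phi=-\phi^2(\dot x\,\partial_xs+\dot\theta\,\partial_\theta s)$, and we arrive at
\be
|\dot Z|+|\dot\phi|\le C\,(Z+\phi).
\en
On a finite interval of $\tau$, then, $K$ and $\phi$ stay bounded, and $x$ and $\theta$ converge to values at which $s>0$. The bound on $K$ implies that either $L=0$ or $\sin\theta$ stays away from zero, so $L/\sin^2\theta$ is bounded. If $\Delta\ne0$ in the limit, (\ref{eq:KN2}) provides the endpoint. The case $\Delta=0$ is treated in Appendix~\ref{app:hor}. Thus \emph{all the rotating solutions of Sec.~\ref{sec:rot}, whether subextremal, extremal or overspinning, are timelike and null geodesically complete.}

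\subsection{Perturbations of the interior}

Consider one of the globally hyperbolic four-dimensional solutions found above, and fix $x_-<x_2<x_c<x_1<x_+$. For $a=0$, and hence for small $a$, the function $s$ has timelike gradient on the slab $x_2\le x\le x_1$ inside the black hole. It is positive at $x_1$ and negative at $x_2$.

On the spacelike surface $x=x_1$, which is $\mathbb R\times S^2$, take any smooth Einstein-Maxwell data that satisfy the constraints. Suppose that on each cylinder $|t-t_0|\le1$ they differ from the unperturbed data by less than $\delta$ in a Sobolev norm $H^k$, where $k$ is large and fixed. We assume neither symmetry nor decay in $t$.

We use the Cauchy stability theorem for the Einstein-Maxwell system (Secs.~7.6 and 7.7 of \cite{HE}). It states that, in harmonic gauge relative to the background, the solution on a compact part of the background development exists for nearby data and depends continuously on them. Only the data on a neighborhood of the causal past of that part are involved. Here each piece $|t-t_0|\le1$ of the slab has a compact past in the slab, and translation invariance makes the estimates independent of $t_0$. The local solutions agree on overlaps by uniqueness. For small $\delta$ we thus obtain a solution $(h,F)$ on the whole slab that is uniformly $C^4$-close to the background.

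For this solution $x$ and $s$ are still time functions, the light cones have uniformly bounded slopes, and $s$ keeps its signs on the two boundaries. Every future-inextendible causal curve of $h$ starting at $x_1$ therefore reaches $x_2$, and crosses $s=0$ exactly once. By (\ref{eq:map4}), the part $s>0$ of the slab is the future development of the data in the theory (\ref{eq:S4}). Its curvature scalars are bounded by (\ref{eq:conf}), and its future-directed causal geodesics end on $s=0$, where Sec.~\ref{sec:nosym} applies. In other words, \emph{every sufficiently small perturbation of the interior is future timelike and null complete and has bounded curvature scalars.} The argument relies on $h$ being regular on the boundary. It is not available when the conformal factor diverges only at the singularity of $h$.

\section{Conclusions}

We have shown that curvature divergences are not a necessary price for resolving singularities in Ricci-based gravity. The Ricci model in $d=4$ and the action (\ref{eq:Sd}) in $d>4$ have second-order equations, contain one length scale, and reduce to GR at low curvature. Coupled to the ordinary Maxwell field, they have static solutions that are analytic, geodesically complete and of bounded curvature for all masses and all nonzero charges. Under the condition (\ref{eq:GH}) these are also globally hyperbolic. In four dimensions, bounded curvature scalars and causal completeness extend to arbitrary spin, and to nonlinear perturbations of the slowly rotating interiors that have no Cauchy horizon.

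The scope of these results should be kept in mind. The Lagrangians were designed for the purpose and are not derived from a more fundamental theory. As in \cite{source}, regularity refers to the metric to which matter couples. The auxiliary metric $h$ of our black holes has bounded curvature scalars, but its geodesics reach $s=0$ at finite affine parameter. Neutral black holes of the Ricci-based models are those of GR, and accordingly the bound (\ref{eq:bound}) is not uniform as $q\to0$. The Weyl model does regularize the Schwarzschild and Kerr solutions, but we have reduced its equations to second order only for traceless matter. When the boundary lies below the inner horizon, that horizon survives with its usual problems.

Three questions remain open. One is the back-reaction of matter with $T\ne0$, which by (\ref{eq:trace}) switches on the multiplier. Another is the stability of the entire black hole, since our perturbation result starts from data inside the horizon. The third is rotation and stability in $d>4$, where the field is no longer purely electric and (\ref{eq:mapd}) does not apply.

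\appendix

\section{Elimination of the auxiliary fields in $d>4$} \label{app:hess}

We show that the Hessian of $U$ with respect to $(g_{\mu\nu},s)$ is nondegenerate at (\ref{eq:mapd}). Fix $h$ and $F=\mathcal E\,e^0\wedge e^1$ at a point, and write a general nearby metric as
\be
g=G_{ab}\,e^ae^b+H_{ik}\,(e^i+\xi^i_ae^a)(e^k+\xi^k_be^b),
\en
with $a,b=0,1$ and $i,k=2,\dots,d-1$. Raising an index with $h$, we parametrize the blocks as
\be
\hat G=s^{-n}\exp(u+w+\hat X),\qquad \hat H=s^{-2}\exp(2u/n+\hat Y),
\en
where $u$ and $w$ are numbers, and $\hat X$ and $\hat Y$ are traceless and self-adjoint. The solution corresponds to $u=w=0$ and $\xi=\hat X=\hat Y=0$.

Since $g^{ab}=(G^{-1})^{ab}$, both $\sqrt{g/h}$ and the Maxwell term depend only on the determinants of $\hat G$ and $\hat H$. Hence $\xi$, $\hat X$ and $\hat Y$ enter $U$ only through $(\omega/\epsilon)\,h^{\mu\nu}g_{\mu\nu}$. To second order they contribute nonzero multiples of $\eta^{ab}\delta_{ik}\xi^i_a\xi^k_b$, $\mathrm{Tr}\,\hat X^2$ and $\mathrm{Tr}\,\hat Y^2$. These forms are nondegenerate and do not mix with the other variables.

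The remaining part of $U$ is
\be
\frac{n}{N\epsilon}\Big[2\exp(u+w)+n\sigma\exp\frac{2u}{n}-(1+\sigma)\exp(2u+w)-N\Big]+2\kappa^2\rho\exp(-w).
\en
At $u=w=0$, and for all $s$, one finds
\be
U_s=U_u=0,\qquad U_w=\frac{n(1-s)}{l^2}-2\kappa^2\rho,\qquad U_{uu}=-\frac{2\,[n+2(n-1)\sigma]}{N\epsilon}.
\en
The condition $U_w=0$ reproduces (\ref{eq:mapd}). Moreover $U_{ss}=U_{su}=0$ and $U_{sw}=-n/l^2$, so the determinant of the $3\times3$ Hessian is $-U_{sw}^2U_{uu}\ne0$. By the implicit function theorem, $g_{\mu\nu}$ and $s$ are locally unique analytic functions of $(h,F)$. Substituting them turns (\ref{eq:SE}) into GR coupled to a nonlinear electrodynamics, which coincides with Maxwell's on purely electric fields.

\section{Continuation of geodesics across the horizons} \label{app:hor}

Suppose that a geodesic approaches a horizon radius as $\tau\to\tau_*<\infty$. We check that it has an endpoint in the extended manifold. For the static solutions $y(\tau)$ is analytic by (\ref{eq:rad}), and there are three cases.

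\begin{itemize}
\item If $E\ne0$, then $\dot y\to\pm E$. The Eddington-Finkelstein coordinate $v=t\mp\int dy/B$ satisfies $\dot v=(\eta+L^2/r^2)/(E\pm\dot y)$, which is bounded. The geodesic converges in that chart.

\item If $E=0$ and $y$ is not constant, the zero of $B$ is simple. Otherwise $\dot y=V_{\rm eff}'=0$ at $\tau_*$, and $y$ would be constant by uniqueness. Just before $\tau_*$ the geodesic lies in a single block with $t$ constant, so it converges to the bifurcation sphere.

\item If $y$ is constant, the geodesic lies in the horizon. In a chart with $g=-B\,dv^2+2\,dv\,dy+r^2d\Omega_n^2$ it obeys $\ddot v+\frac12B'\dot v^2=L^2r'/r^3$, with constant coefficients. This equation is linear in $v$ if $B'=0$, and linear in the Kruskal coordinate $\exp(B'v/2)$ otherwise. Its solutions exist for all $\tau$.
\end{itemize}

For a timelike geodesic of a rotating solution, let $x\to x_*$ with $\Delta(x_*)=0$. We already know that $K+W$ and $L/\sin^2\theta$ are bounded and that $\zeta$ has a finite limit.

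\begin{itemize}
\item If $P(x_*)\ne0$, then $x_\zeta\to\pm P(x_*)$. Pass to the Kerr coordinates $t\mp\int(x^2+a^2)\,dx/\Delta$ and $\varphi\mp\int a\,dx/\Delta$. This replaces $P/\Delta$ in (\ref{eq:KN2}) by $(P\mp x_\zeta)/\Delta=(K+W)/(P\pm x_\zeta)$, which is bounded. The geodesic converges in that chart.

\item If $P(x_*)=0$, the geodesic is orthogonal to the Killing field that generates this horizon. Being timelike, it can meet $x=x_*$ only where that field vanishes, on a bifurcation surface. After such a crossing $x$ moves monotonically towards the other root of $\Delta$, so the final part of the geodesic lies in a single Boyer-Lindquist block. If the root were double, (\ref{eq:KN1}) would give $|x_\zeta|\le C|x-x_*|$, and it could not be reached. It is therefore simple, and $P/\Delta$ is bounded. Then $t$ and the angles converge as $x\to x_*$, which means that the geodesic converges to a point of the bifurcation surface.
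\end{itemize}

\end{document}
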